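\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\sfI{{\sf I}}
\newcommand\sfp{{\sf p}}
\newcommand\frb{\mathfrak{b}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[On weak nonuniqueness]
{On weak nonuniqueness for It\^o's equations whose diffusion
is discontinuous only on a thin subset of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension $d\geq3$ weak uniqueness can fail for a
uniformly nondegenerate diffusion matrix which is smooth outside a
subset of a line of arbitrarily small Hausdorff dimension. The failure
persists under small bounded perturbations of the diffusion and small
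drifts of Morrey class with mixed norms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is a counterpart of Krylov's article \cite{Kr23}. There weak
existence is proved for It\^o's equations with Borel diffusion and Morrey
drift, and weak uniqueness is studied when the diffusion also has small
mean oscillation. We show that weak uniqueness can be lost if the last
assumption is dropped on a very thin set.

For $\delta\in(0,1]$ write $\bS_\delta$ for the symmetric $d\times d$
matrices with spectrum in $[\delta,\delta^{-1}]$. Given Borel functions
$\sigma$ and $b$ on $\bR^{d+1}$ with values in $\bS_\delta$ and $\bR^d$,
consider the equation
\begin{equation}\label{sde}
x_t=x+\int_0^t\sigma(s,x_s)\,dw_s+\int_0^tb(s,x_s)\,ds,
\end{equation}
where $w_t$ is a $d$-dimensional Wiener process. Weak uniqueness means
that all its solutions, on whatever probability spaces, have the same
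distribution.

Suppose for now that $b=0$ and $\sigma=\sigma(x)$. Weak uniqueness holds
if $d\leq2$ or if $\sigma$ is continuous (see \cite{SV}), and if $\sigma$
is piecewise constant on polyhedra \cite{BP}. It also holds if $\sigma$
is continuous outside a closed set $K$ which is small enough. Cerutti,
Escauriaza, and Fabes \cite{CEF} and Krylov \cite{Kr92} treated countable
sets. Safonov \cite{Sa94} allowed any $K$ of Hausdorff dimension less than
a certain small number depending on $d$ and $\delta$. On the other hand,
Nadirashvili \cite{Na} showed that weak uniqueness fails for some Borel
$\sigma$ if $d\geq3$; see also Safonov \cite{Sa99}. These examples are
built by iterated homogenization and do not tell how thin $K$ can be.

The simplest case left between these results is that of a straight
segment $K$. Positive answers are known under additional structural
assumptions, see \cite{CFM}, \cite{Kr04}. To the best of our knowledge,
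the general case has remained open, even with a hyperplane in place of
the segment.

We answer this question in the negative. For any $d\geq3$ and
$\gamma\in(0,1)$, Theorem \ref{main} gives a uniformly nondegenerate
bounded $\sigma(x)$ such that
\begin{itemize}
\item $\sigma$ is infinitely differentiable outside a compact subset of
a segment, of Hausdorff dimension less than $\gamma$;
\item $\sigma$ is locally in the Sobolev space $W^1_{d-\gamma}$;
\item weak uniqueness fails, with $b=0$, for every starting point.
\end{itemize}
Thus the bound on the dimension in \cite{Sa94} cannot be made independent
of $\delta$. Also, the condition $\sigma\in W^1_d$, under which solutions
are even strong and unique \cite{Kr21}, cannot be replaced with
$\sigma\in W^1_p$ for any $p<d$. Theorem \ref{stable} shows that the
nonuniqueness is stable.

We judge a singular term only by what
it does to the path during one passage through a cell rescaled to unit
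size. In \cite{Kr23} a Morrey bound and an Aleksandrov estimate show that
the drift moves the path by a small fraction of the size of the cell,
whatever this size is, and nothing has to be summable over the scales.
We use that estimate for the drift in Theorem \ref{stable}.
Our diffusion is self-similar, so that one finite list of
estimates serves at all scales, with or without a drift.

The new part is the design of the cell. A cell is a ball with an entrance,
and it either conducts the path to a prescribed exit or loses it. It
contains two smaller cells and is wired so that it conducts exactly when
neither of them does. If the construction is cut at depth $k$, the smallest
cells lose the path, and the behavior of a fixed cell is decided by the
parity of $k$. Each cell errs with a fixed small probability, but at every
second level the inherited error is squared.

This way of suppressing errors goes back to von Neumann \cite{vN}. Our
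wires are thin cones carrying an operator of the Gilbarg--Serrin type
\cite{GS}. That thin fibers in three dimensions can connect distant points
while hardly disturbing the surrounding medium is known for divergence
form equations, see \cite{CS}. Obtaining two solutions as limits of two
sequences of smooth approximations follows \cite{Na}.

Section \ref{sec coef} describes the diffusion coefficient. Section
\ref{sec cell} contains the estimates for one cell, and the main theorems
are proved in Section \ref{sec main}. What we need from \cite{Kr23} is
stated in Section \ref{sec cited}.

A few words about notation. By $B_r(x)$ we mean the open ball of radius
$r$ centered at $x$, $B_r=B_r(0)$, $e_1,\dots,e_d$ is the standard basis,
and $\sfI$ is the unit matrix. The letter $N$ stands for constants that may
vary from line to line. For a continuous strong Markov process, sets $A,T$,
and an open set $G$, let $\sfp(A,T,G)$ be the supremum, over all starting
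points in $\bar A$ and all starting times, of the probability that the
process does \emph{not} visit $T$ before leaving $G$. By the strong Markov
property,
\begin{equation}\label{chain}
\sfp(A,T',G)\leq\sfp(A,T,G)+\sfp(T,T',G).
\end{equation}
Everywhere below $d\geq3$.

\section{The diffusion coefficient}\label{sec coef}

The construction has three parameters, $\ell\geq20$, $\varepsilon>0$, and
$\Lambda\geq1$. They will be fixed in this order in Lemma \ref{moves}. We
always assume that $\varepsilon$ is small enough, depending on $\ell$ and
$d$.

Let $f_n$ equal $e_1,e_2,e_3$ when $n\equiv1,2,0\pmod 3$, respectively.
Set $P_0=0$ and $P_n=P_{n-1}+f_n$ for $1\leq n\leq7$. If we drop the last
$d-3$ coordinates, then $P_3=(1,1,1)$, $P_6=(2,2,2)$, $P_7=(3,2,2)$. Let
$\Gamma$ be the union of
\begin{gather*}
\Gamma_n=\{P_n-tf_n:t\geq0\},\quad 0\leq n\leq7,\\
\Gamma'_j=\{P_{3j}+te_2:t\leq1\},\quad j=1,2,\qquad
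\Gamma'_0=\{P_7+te_2:t\in\bR\}.
\end{gather*}
The rays $\Gamma_0,\dots,\Gamma_7$ lie on the lines
\begin{gather*}
(0,0,*),\quad(*,0,0),\quad(1,*,0),\quad(1,1,*),\\
(*,1,1),\quad(2,*,1),\quad(2,2,*),\quad(*,2,2),
\end{gather*}
and $\Gamma'_1,\Gamma'_2,\Gamma'_0$ lie on $(1,*,1)$, $(2,*,2)$, $(3,*,2)$.
Hence the only intersections are these: $\Gamma_n$ meets $\Gamma_{n+1}$ at
$P_n$; for $j=1,2$ the ray $\Gamma'_j$ meets $\Gamma_{3j}$ and
$\Gamma_{3j+1}$ at $P_{3j}$; and $\Gamma'_0$ meets $\Gamma_7$ at $P_7$. All
other pairs are at distance at least $1$.

For $z\in\bR^d$, orthogonal unit vectors $e,\nu$, and
$\omega\in(0,\varepsilon]$, define the \emph{needle} with vertex $z$ by
$$
V(z,e,\nu,\omega)=\{x:\varepsilon^4<|x-z|<\ell,\
\angle(x-z,\ \nu\sin\omega-e\cos\omega)<\omega\}.
$$
This is a truncated circular cone, one of whose generators points in the
direction $-e$. We use two elementary properties.

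(N1) On the closure of the needle, $(x-z)\cdot\nu\geq0$ and the angle
between $x-z$ and $-e$ is at most $2\omega$. In particular,
$(x-z)\cdot e<0$ there.

(N2) If $1/2\leq t\leq1$, the needle contains the open ball of radius
$\omega/2$ centered at $z-te+(\omega/2)\nu$. Indeed, the inscribed ball
touching the cone at $z-te$ has radius $t\tan\omega$.

Set $B=B_{2\ell}$, $z_n=P_n$ for $n\ne3,6$, and
$$
z_{3j}=P_{3j}-4\ell\varepsilon^2e_3,\qquad S_jx=z_{3j}+\varepsilon^2x,
\qquad j=1,2.
$$
The nine \emph{basic needles} are
$$
V_n=V(z_n,f_n,f_{n-1},\varepsilon),\quad 1\leq n\leq7,
$$
$$
Y_j=V(S_jP_7+e_2,e_2,e_1,\varepsilon^3),\quad j=1,2.
$$
They lie in $B_{\ell+5}$. The shift by $(1,1,1)$ takes $S_1x,V_3,V_4,Y_1$ to
$S_2x,V_6,V_7,Y_2$. Therefore the sets
$$
V_0=S_j^{-1}V_{3j},\qquad Y_0=S_j^{-1}Y_j,\qquad H=S_j^{-1}V_{3j+1}
$$
do not depend on $j$. By (N1),
\begin{equation}\label{heights}
\begin{gathered}
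\bar V_0\subset\{x^3<0\},\qquad \bar H\subset\{x^3\geq4\ell\},\\
\bar Y_0\subset\{x^1\geq3,\ \dist(x,\Gamma'_0)\leq2\ell\varepsilon\}.
\end{gathered}
\end{equation}
By (N2),
\begin{equation}\label{balls}
Y_0\supset B_{\varepsilon/2}\big(P_7+\tfrac{\varepsilon}{2}e_1\big),\qquad
H\supset B_{1/(2\varepsilon)}\big((4\ell+\tfrac1{2\varepsilon})e_3\big).
\end{equation}

For a word $\alpha=j_1\dots j_m$ in the letters $1,2$ put $|\alpha|=m$ and
$S_\alpha=S_{j_1}\cdots S_{j_m}$. The empty word gives the identity. We call
the balls $S_\alpha B$ \emph{cells}.

\begin{lemma}\label{disjoint}
(i) The eleven sets $\bar V_n\cap\bar B$, $0\leq n\leq7$, and
$\bar Y_j\cap\bar B$, $0\leq j\leq2$, are pairwise disjoint.

(ii) The balls $S_1\bar B$ and $S_2\bar B$ are disjoint and lie in $B$. Of
the sets in (i), only $\bar V_{3j}$ and $\bar Y_j$ meet $S_j\bar B$, and
none meets any of the balls $S_jS_i\bar B$.

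(iii) The sets $S_\alpha\bar V$, where $\alpha$ is a word and $V$ is a basic
needle, are pairwise disjoint.
\end{lemma}

Proof. By (N1) the sets in (i) lie within distance $N\ell\varepsilon$ of the
corresponding $\Gamma_n$ and $\Gamma'_j$. So we need only consider pairs
whose rays meet. We have $(x-P_n)\cdot f_n<0$ on $\bar V_n$ and
$(x-P_n)\cdot f_n\geq0$ on $\bar V_{n+1}$. Similarly, $x^1<3$ on $\bar V_7$
and $x^1\geq3$ on $\bar Y_0$. Finally, by \eqref{heights} the third
coordinate separates $\bar Y_0$ from $\bar V_0$ and $\bar H$. Hence
$\bar Y_j$ misses $\bar V_{3j}$ and $\bar V_{3j+1}$, and (i) follows.

The ball $S_j\bar B$ shrinks to $P_{3j}$ as $\varepsilon\downarrow0$, and
$\bar H\cap\bar B=\emptyset$. This gives (ii) except for its last claim. In
particular, $\bar V_0$ and $\bar Y_0$ miss $S_i\bar B$. Applying $S_j$ we get
the last claim as well.

In (iii), equal words are covered by (i). If neither of two words begins
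with the other, their closed cells are disjoint. It remains to compare a
basic needle with the needles belonging to words that begin with $j$. Only
$\bar V_{3j}=S_j\bar V_0$ and $\bar Y_j=S_j\bar Y_0$ reach $S_j\bar B$. By (i)
and (ii), $\bar V_0$ and $\bar Y_0$ miss the closed basic needles and the
balls $S_i\bar B$. \qed

For each basic needle $V$, with vertex $z_V$, choose
$\zeta_V\in C^\infty(\bR^d)$ such that $0\leq\zeta_V\leq1$ and
$\{\zeta_V>0\}=V$. We take $\zeta_{V_6}$ and $\zeta_{Y_2}$ to be the shifts of
$\zeta_{V_3}$ and $\zeta_{Y_1}$. Define
$$
M(x)=\sum_V\zeta_V(x)\frac{(x-z_V)(x-z_V)^*}{|x-z_V|^2},\qquad
\hat\sigma_k=\sfI+\Lambda\sum_{|\alpha|<k}M\circ S_\alpha^{-1},
$$
$$
\hat\sigma=\lim_{k\to\infty}\hat\sigma_k,\qquad
K=\bigcap_k\bigcup_{|\alpha|=k}S_\alpha\bar B,\qquad
\gamma_\varepsilon=\frac{\ln2}{\ln\varepsilon^{-2}}.
$$
By Lemma \ref{disjoint} at most one needle contributes at any point. Hence
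the limit exists, and the eigenvalues of $\hat\sigma_k$ and $\hat\sigma$ lie
in $[1,1+\Lambda]$.

\begin{lemma}\label{regularity}
The set $K$ lies in a segment and has Hausdorff dimension at most
$\gamma_\varepsilon$. Outside $K$ the function $\hat\sigma$ is infinitely
differentiable and
\begin{equation}\label{derivatives}
|D^n\hat\sigma(x)|\leq N_n\dist(x,K)^{-n},\quad n\geq1.
\end{equation}
If $1\leq p<d-\gamma_\varepsilon$, then $\hat\sigma-\sfI\in W^1_p(\bR^d)$ and
\begin{equation}\label{morrey}
\sup_{x}\sup_{r\leq1}r^{p-d}\int_{B_r(x)}|D\hat\sigma|^p\,dy<\infty.
\end{equation}
\end{lemma}

Proof. Put $\rho=\varepsilon^2$. The homotheties $S_1,S_2$ map the segment
joining their fixed points into itself. So every cell meets this segment,
and the segment contains $K$. For each $k$ the set $K$ is covered by $2^k$
balls of radius $2\ell\rho^k$, which bounds its dimension.

Outside $K$ the sum defining $\hat\sigma$ is locally finite. On $S_\alpha V$
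we have $|D^n\hat\sigma|\leq N\rho^{-n|\alpha|}$ and
$\dist(x,K)\leq4\ell\rho^{|\alpha|}$. This gives \eqref{derivatives}.

Since $2\rho^{d-p}<1$, the series $\sum2^k\rho^{k(d-p)}$ converges, so
$\hat\sigma_k-\sfI$ converges in $W^1_p$. Let $\rho^{m+1}<r\leq\rho^m$. On the
needles with $|\alpha|<m$ we have $|D\hat\sigma|\leq N/r$. The other needles
lie in cells with $|\alpha|=m$, and $B_r(x)$ meets at most $N$ such cells.
Each of them contributes at most
$N\sum_{k\geq m}2^{k-m}\rho^{k(d-p)}\leq Nr^{d-p}$ to the integral in
\eqref{morrey}. \qed

All cells other than $B$ look alike. Namely, put
$\sigma^{(h)}=\hat\sigma_{h+1}\circ S_1$ for $h\geq0$. Since
$M\circ S_1=M\circ S_2$ on $\bar B$, Lemma \ref{disjoint} gives
\begin{equation}\label{self}
\hat\sigma_k\circ S_\alpha=\sigma^{(k-|\alpha|)}\quad\text{on }\bar B,
\qquad1\leq|\alpha|\leq k.
\end{equation}
In $B$ the coefficient $\sigma^{(0)}$ involves only the needles $V_0$ and
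$Y_0$. The basic needles are added in $\sigma^{(1)}$, and their images under
$S_1,S_2$ are added in $\sigma^{(2)}$. For $h\geq2$ we have
$\sigma^{(h)}=\sigma^{(2)}$ on
$$
B'=B\setminus\bigcup_{i,j}S_jS_i\bar B.
$$

\section{Passages through one cell}\label{sec cell}

In the first two lemmas of this section the process is the solution of
$dx_t=\sigma(x_t)\,dw_t$ with a smooth, bounded, uniformly nondegenerate
$\sigma$. Given a vertex $z$, write $r=|x-z|$ and $\mathbf n=(x-z)/r$. Where
$\sigma=\sfI+\Lambda\zeta\mathbf n\mathbf n^*$, the generator is
\begin{equation}\label{generator}
Lu=\tfrac12\Delta u+\tfrac12\big((1+\Lambda\zeta)^2-1\big)
\mathbf n^i\mathbf n^jD_{ij}u.
\end{equation}
First we show that a path which touches a needle is carried to its tip.

\begin{lemma}\label{ride}
Let $\xi$ be a unit vector, $\varphi=\angle(\mathbf n,\xi)$,
$0<\omega<\omega'<\pi/3$, $0<r_0<2$, and
$$
U=\{r_0<r<\ell/2,\ \varphi<\omega'\}.
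$$
Let $\zeta\geq0$ be smooth on $\bar U$ and positive where $\varphi<\omega$.
Then the following holds for all sufficiently large $\Lambda$. If
$\sigma=\sfI+\Lambda\zeta\mathbf n\mathbf n^*$ in $U$ and the process starts
at a point of $U$ with $r\leq2$ and $\varphi\leq\omega$, then it leaves $U$
through $\{r=r_0\}$ with probability at least $1-9/\ell$.
\end{lemma}

Proof. The linear function $(x-z)\cdot\xi$ is at least $r/2$ on $\bar U$ and
at most $2$ at the starting point. So the probability of leaving through
$\{r=\ell/2\}$ is at most $8/\ell$.

Let $g=c\int_\omega^\varphi\sin^{2-d}\theta\,d\theta$, where $c>0$ is such
that $g=1$ for $\varphi=\omega'$. As a function of $x$, $g$ is harmonic off the
axis and tends to $-\infty$ at the axis. Put $\mu=1/(3\ell)$. Take a smooth
nondecreasing $\chi\geq0$ which is constant on $(-\infty,-2\mu]$ and satisfies
$\chi(y)=y+2\mu$ for $y\geq-\mu$. The function $\chi(g)$ is smooth on $\bar U$
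and constant along the rays from $z$. Therefore,
$$
\Phi=\chi(g)+\mu(1-r^2/\ell^2)
$$
satisfies
$$
L\Phi=\tfrac12\Delta\chi(g)-\mu\ell^{-2}\big(d-1+(1+\Lambda\zeta)^2\big).
$$
The first term on the right is bounded and independent of $\Lambda$. It
vanishes outside a compact subset of $\bar U\cap\{\varphi<\omega\}$, on which
$\zeta$ is bounded away from zero. Hence $L\Phi\leq0$ in $U$ for large
$\Lambda$.

Now $\Phi\geq0$ on $\bar U$, $\Phi\geq1$ for $\varphi=\omega'$, and
$\Phi\leq3\mu$ at the starting point. So the probability of leaving through
$\{\varphi=\omega'\}$ is at most $1/\ell$. \qed

We also use the fact that a Wiener process does not see thin sets.

(W) Let $J$ be a finite union of segments and $\theta>0$. The probability
that a Wiener process started at distance at least $\theta$ from $J$ ever
comes within distance $\lambda$ of $J$ tends to zero as
$\lambda\downarrow0$, uniformly in the starting point.

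Indeed, the potential $\int_J|x-y|^{2-d}\,|dy|$ is positive and superharmonic.
It is bounded where $\dist(x,J)\geq\theta$, and it is at least
$N^{-1}\ln(1/\lambda)$ where $\dist(x,J)\leq\lambda$, if $\lambda$ is small.

Introduce the entrance $A=B_{3\varepsilon^2}$ and the open sets
\begin{align*}
T_1&=B_{3\varepsilon^4}(P_7),&
G_1&=\{x\in B:\dist(x,\Gamma)<1/(2\ell)\},\\
T_0&=\{x\in B_6:\dist(x,\Gamma)>1/\ell\},&
G_0&=B\setminus\bar B_{1/2}(P_7).
\end{align*}
The cell conducts the path if the path goes from $A$ to $T_1$ within $G_1$.
It loses the path if the path goes from $A$ to $T_0$ within $G_0$. Put
$G'_i=G_i\cap B'$ and note that
\begin{equation}\label{sets}
S_j\bar B\subset G_0\cap G_1,\qquad
\bar T_0\cap\bar G_1=\bar T_1\cap\bar G_0=\bar T_0\cap\bar T_1=\emptyset.
\end{equation}

\begin{lemma}\label{moves}
For any $\eta>0$ there is an $\ell$ such that for every sufficiently small
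$\varepsilon$ one can find a $\Lambda$ with the following properties. If
$\sigma=\sigma^{(0)}$, then
\begin{equation}\label{m0}
\sfp(A,T_0,G_0)<\eta.
\end{equation}
If $\sigma=\sigma^{(1)}$ or $\sigma=\sigma^{(2)}$, then
\begin{gather}
\sfp(A,S_1A,G'_0\cap G'_1)<\eta,\label{m1}\\
\sfp(S_1T_0,S_2A,G'_1)<\eta,\qquad \sfp(S_2T_0,T_1,G'_1)<\eta,\label{m2}\\
\sfp(S_jT_1,T_0,G'_0)<\eta,\quad j=1,2,\label{m3}\\
\sfp(S_1\partial B,\ S_1A\cup S_2A\cup T_0,\ G'_0)<\eta.\label{m4}
\end{gather}
\end{lemma}

Proof. We describe four elementary passages. Each fails with probability at
most $N/\ell$, where in this proof $N$ depends only on $d$. The restrictions
on $\varepsilon$ do not involve $\Lambda$, and $\Lambda$ is restricted only in
Step 1.

\emph{Step 1. Along a needle.} Let $V$ be a basic needle with vertex $z$ and
angle $\omega$, and let $\sigma$ be $\sigma^{(1)}$ or $\sigma^{(2)}$. Define $U$
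as in Lemma \ref{ride}, with $\xi$ the axis of $V$ and $r_0=2\varepsilon^4$. By
Lemma \ref{disjoint} we can take $\omega'\in(\omega,2\omega)$ so that $\bar U$
lies in $B'$ and meets no other needle involved in $\sigma^{(2)}$. Then, for
large $\Lambda$, the process started in $\bar V\cap\bar B_2(z)$ reaches
$B_{3\varepsilon^4}(z)$ without leaving $\bar U\cup\bar V$, except with
probability $9/\ell$.

The set $\bar U\cup\bar V$ lies in $G'_1$, and it lies in $G'_0$ unless $V=V_7$.
The same argument works for $V_0$ and $\sigma^{(0)}$, with $r_0=2\varepsilon^2$.
In that case the process goes from $\bar V_0\cap\bar B_2$ to $A$ within $G_0$.

\emph{Step 2. From a tip to the next needle.} Let $n\in\{0,1,2,4,5,7\}$. Put
$V^+=V_{n+1}$ if $n<7$ and $V^+=Y_0$ if $n=7$. We claim that, for any
$\sigma^{(h)}$, the process started in $\bar B_{3\varepsilon^2}(P_n)$ reaches
$\bar V^+$ before leaving $B_{2\varepsilon}(P_n)$, except with probability
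$N\varepsilon$.

Let $y=P_n+(\varepsilon/2)f_n$. By (N2) and \eqref{balls},
$B_{\varepsilon/2}(y)\subset V^+$. In $B_\varepsilon(y)\setminus\bar V^+$ the
coefficient can differ from $\sfI$ only on $V_n$. For $x\in V_n$ the angle
between $\mathbf n$ and $x-y$ is at most $2\varepsilon$ by (N1). Hence the
harmonic function $v=(2|x-y|/\varepsilon)^{2-d}$ satisfies there
$$
\mathbf n^i\mathbf n^jD_{ij}v=\frac{(d-2)v}{|x-y|^2}
\big(d\cos^2\angle(\mathbf n,x-y)-1\big)\geq0.
$$
By \eqref{generator}, $Lv\geq0$ in $B_\varepsilon(y)\setminus\bar V^+$. Also
$v\leq1$ on the closure of this set, $v=2^{2-d}$ on $\partial B_\varepsilon(y)$,
and $v\geq(1+6\varepsilon)^{2-d}$ at the starting point. The claim follows.

\emph{Step 3. From a free tip to $T_0$.} We treat two cases together. In the
first, $\sigma$ is $\sigma^{(1)}$ or $\sigma^{(2)}$, $V=Y_j$ with $j\in\{1,2\}$,
$z$ is the vertex of $V$, and
$$
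e=e_2,\qquad Z=B_{3\varepsilon^4}(z),\qquad G=G'_0.
$$
In the second, $\sigma=\sigma^{(0)}$ and
$$
V=V_0,\qquad z=0,\qquad e=e_3,\qquad Z=A,\qquad G=G_0.
$$
In both cases $\bar B_{1/2}(z)\subset G\cap B_6$ and $\sigma=\sfI$ in
$\bar B_{1/2}(z)\setminus V$. We claim that $\sfp(Z,T_0,G)\leq N/\ell$.

Let $y\in\partial B_{1/4}(z)$. Denote by $\pi(y)$ the probability that a Wiener
process started at $y$ touches $\bar V$ no later than it exits from
$B_{1/2}(z)$. The part of $\partial B_{1/2}(z)$ lying outside $T_0$ is covered by
eleven slabs of width $2/\ell$. So its harmonic measure, seen from $y$, is at
most $N/\ell$. Our process is a Wiener process until it touches $\bar V$, and
from there Step 1 returns it to $Z$. Thus
\begin{equation}\label{return}
\sfp(\{y\},T_0,G)\leq N/\ell+\pi(y)\,\sfp(Z,T_0,G).
\end{equation}
If $(y-z)\cdot e\geq-1/8$, then $y$ is at distance at least $1/8$ from the ray
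$\{z-te:t\geq0\}$. In this case $\pi(y)\leq1/2$ for small $\varepsilon$, by (W).

Now start the process in $\bar Z$ and let $y$ be its exit point from
$B_{1/4}(z)$. Since the process is a martingale,
$E(y-z)\cdot e\geq-3\varepsilon^2$. Also $(y-z)\cdot e\leq1/4$. Hence
$(y-z)\cdot e\geq-1/8$ with probability at least $1/3-8\varepsilon^2\geq1/4$.
Averaging \eqref{return} we get
$$
\sfp(Z,T_0,G)\leq N/\ell+\tfrac78\,\sfp(Z,T_0,G),
$$
which proves the claim.

\emph{Step 4. From a small cell to a neighboring needle.} Let $\sigma$ be
$\sigma^{(1)}$ or $\sigma^{(2)}$, and let $j\in\{1,2\}$. Choose
$R=R(d,\ell)>4\ell+1$ so that a Wiener process started in $\bar B$ reaches the
plane $\{x^3=4\ell+1\}$ before leaving $B_R$, except with probability $1/\ell$.
By \eqref{balls}, for small $\varepsilon$ the part of this plane in $B_R$ lies
in $H$. Also $S_jB_R$ shrinks to $P_{3j}$ as $\varepsilon\downarrow0$, so it
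lies in $G_0\cap G_1$.

Let $Q$ be the union of the closed basic needles and the balls
$S_1\bar B,S_2\bar B$. Apply $S_j^{-1}$ to the process and rescale time. As
long as the resulting process stays in
$$
B_R\setminus(Q\cup\bar V_0\cup\bar Y_0\cup\bar H),
$$
it is a Wiener process, and the original one stays in $G'_0\cap G'_1$.

As $\varepsilon\downarrow0$, the set $Q$ is contained in an arbitrarily small
neighborhood of $\Gamma\cap\bar B_{\ell+6}$. Likewise,
$(\bar V_0\cup\bar Y_0)\cap B_R$ is contained in an arbitrarily small
neighborhood of $\Gamma\cap\bar B_{R+1}$. The set $\bar T_0$ is at a positive
distance from $\Gamma$, and $\partial B$ is at a positive distance from
$\bar B_{\ell+6}$. So (W) gives the following for small $\varepsilon$, each
statement failing with probability at most $2/\ell$:

(a) from $S_j\bar T_0$ the process reaches $\bar V_{3j+1}\cap S_jB_R$ within
$G'_0\cap G'_1$;

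(b) from $S_j\partial B$ it reaches
$(\bar V_{3j}\cup\bar V_{3j+1}\cup\bar Y_j)\cap S_jB_R$ within $G'_0\cap G'_1$.

\emph{Step 5. Conclusion.} The points at which a needle is reached in Steps 2
and 4 are within distance $2$ of its vertex, so Step 1 applies to them. We
combine the passages by the strong Markov property.

Estimate \eqref{m0} follows from the second case of Step 3.

For \eqref{m1}, alternate Steps 2 and 1 to pass along $V_1,V_2,V_3$. The path
ends in $B_{3\varepsilon^4}(z_3)=S_1A$.

For \eqref{m2}, Step 4 (a) takes the path from $S_1\bar T_0$ to $\bar V_4$. It
then passes along $V_4,V_5,V_6$ to $S_2A$. Similarly, from $S_2\bar T_0$ the path
goes to $\bar V_7$ and along $V_7$ to $T_1$.

For \eqref{m3}, use Step 2 with $n=7$ in the cell $S_jB$, which is legitimate by
\eqref{self}. It takes the path from $S_j\bar T_1$ to $\bar Y_j$ within
$S_jB_{2\varepsilon}(P_7)\subset G'_0$. Steps 1 and 3 then take it to $T_0$.

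For \eqref{m4}, use Step 4 (b) with $j=1$. From $\bar V_3$ the path goes to
$S_1A$, from $\bar V_4$ to $S_2A$, and from $\bar Y_1$ to $T_0$. None of these
routes uses $V_7$, so all of them stay in $G'_0$.

Each route consists of at most six passages, so all the quantities in question
are at most $N/\ell$. We first choose $\ell>N/\eta$, then $\varepsilon$, and then
$\Lambda$. \qed

The next lemma says that such estimates survive any perturbation which moves
the path only slightly.

\begin{lemma}\label{perturb}
Let $\sigma$ be bounded and Lipschitz continuous on $\bR^d$. Let $G$ and $T$ be
open, and let $\bar A$ be a compact subset of $G$. Suppose that
$\sfp(A,T,G)<\eta$ for the solutions of $dy_t=\sigma(y_t)\,dw_t$. Then there is
an $m\geq1$ with the following property. Let $dx_t=\sigma_t\,dw_t+b_t\,dt$ be an
It\^o process starting at a point of $\bar A$, and let $\tau$ be its exit time
from $G$. If
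\begin{equation}\label{close}
|\sigma_t-\sigma(x_t)|\leq\frac1m\quad\text{for }t<\tau,\qquad
E\int_0^{\tau\wedge m}|b_t|\,dt\leq\frac1m,
\end{equation}
then $x_t$ visits $T$ before $\tau$ with probability at least $1-\eta$.
\end{lemma}

Proof. Suppose that for every integer $m$ there is a process $x^m_t$ for which
\eqref{close} holds and the conclusion fails. Along a subsequence,
$x^m_0\to x\in\bar A$. Let $y_t$ start at $x$ and be driven by the same Wiener
process as $x^m_t$. Its distribution does not depend on $m$.

Since $G$ and $T$ are open, there are $t_0,\lambda>0$ such that the following
event has probability greater than $1-\eta$: for some $t\leq t_0$,
$$
\bar B_\lambda(y_t)\subset T\quad\text{and}\quad
\bar B_\lambda(y_s)\subset G\quad\text{for all }s\leq t.
$$
Let $\theta$ be the minimum of $t_0$, $\tau$, and the first time at which
$\int_0^t|b_s|\,ds=m^{-1/2}$. For $m\geq t_0$ we have
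$P(\theta<t_0\wedge\tau)\leq m^{-1/2}$. The inequalities of Doob and Gronwall
give
$$
E\sup_{s\leq\theta}|x^m_s-y_s|^2\leq N(|x_0^m-x|^2+1/m).
$$
Hence, with probability tending to one, $|x^m_s-y_s|\leq\lambda$ for
$s\leq t_0\wedge\tau$. On the above event this forces $\tau>t$ and $x^m_t\in T$.
For large $m$ we get a contradiction. \qed

\section{Weak nonuniqueness}\label{sec main}

Fix $\gamma\in(0,1)$ and $\eta=1/500$. Take $\ell,\varepsilon,\Lambda$ from Lemma
\ref{moves}, with $\varepsilon$ so small that $\gamma_\varepsilon<\gamma$, and set
$\delta=1/(\Lambda+2)$. We use $L_{p,q}$, $\frb_\rho$, $d_0$, and $\hat b$ from
Section \ref{sec cited}, and we fix
\begin{equation}\label{pq}
p,q\in[1,\infty)\quad\text{with}\quad d_0/p+1/q\leq1.
\end{equation}
For instance, $p=q=d+1$ will do.

Let $\sigma(t,x)$ be a Borel symmetric matrix and $b(t,x)$ a Borel vector such
that
\begin{equation}\label{small}
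|\sigma(t,x)-\hat\sigma(x)|\leq\kappa,\qquad\frb_1\leq\kappa,
\end{equation}
where $0<\kappa\leq\min(1/2,\hat b)$ will be chosen below. Let the superscript
$(1/k)$ denote mollification in $(t,x)$ at scale $1/k$ with a nonnegative kernel.
Take $\psi\in C_0^\infty(\bR^{d+1})$ with $0\leq\psi\leq1$ and $\psi=1$ near the
origin, and put
$$
\sigma_k=\hat\sigma_k+(\sigma-\hat\sigma)^{(1/k)},\qquad
b_k=\psi(t/k,x/k)\,b^{(1/k)}.
$$
These functions are smooth, $\sigma_k$ is $\bS_\delta$-valued, and
$|\sigma_k-\hat\sigma_k|\leq\kappa$. By Minkowski's inequality, $b_k$ satisfies the
second condition in \eqref{small}. Also $\sigma_k\to\sigma$ and $b_k\to b$ in
$L_{p,q}$ on bounded sets. Let $\sfp_k$ refer to the Markov process with
coefficients $\sigma_k,b_k$.

\begin{lemma}\label{parity}
There is a $\kappa>0$ such that \eqref{small} implies
$$
\sfp_k(S_\alpha A,S_\alpha T_i,S_\alpha G_i)\leq0.03
$$
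whenever $1\leq|\alpha|\leq k$, $i\in\{0,1\}$, and $i\equiv k-|\alpha|\pmod2$.
\end{lemma}

Proof. Let $m$ be the largest of the numbers that Lemma \ref{perturb} assigns to
the finitely many estimates \eqref{m0}--\eqref{m4}.

Take a word $\alpha$ with $1\leq|\alpha|\leq k$, and put $h=k-|\alpha|$ and
$r=\varepsilon^{2|\alpha|}$. For a path starting at time $s$ consider
$S_\alpha^{-1}x_{s+r^2t}$. This process solves an equation of type \eqref{sde}
with coefficients
$$
\sigma'(t,x)=\sigma_k(s+r^2t,S_\alpha x),\qquad
b'(t,x)=r\,b_k(s+r^2t,S_\alpha x).
$$
By \eqref{self}, $|\sigma'-\sigma^{(h)}|\leq\kappa$ in $B$. Because the Morrey
condition is scale invariant and $r\leq1$, the drift $b'$ satisfies the second
condition in \eqref{small}. Cover $[0,m]\times B$ with unit cylinders and apply
Theorem \ref{cited} with $f=|b'|I_{[0,m]\times B}$. For the rescaled process this
gives
$$
E\int_0^m|b'(t,x_t)|I_B(x_t)\,dt\leq N\kappa,
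$$
where $N$ does not depend on $k,\alpha,s$, or the starting point. Choose $\kappa$
so that $\kappa\leq1/m$ and $N\kappa\leq1/m$.

Recall that $\sigma^{(h)}=\sigma^{(2)}$ on $B'$ for $h\geq2$. By Lemma
\ref{perturb}, the rescaled process satisfies \eqref{m0} if $h=0$ and
\eqref{m1}--\eqref{m4} if $h\geq1$, with $\leq$ in place of $<$.

Now keep $k$ fixed and define, for $0\leq h\leq k-1$,
$$
\pi_i(h)=\max_{|\alpha|=k-h}\sfp_k(S_\alpha A,S_\alpha T_i,S_\alpha G_i).
$$
We know that $\pi_0(0)\leq\eta$. Let $h\geq1$, take a word of length $k-h$, and
work with the rescaled process in its cell.

Consider the route
$$
A\to S_1A\to S_1T_0\to S_2A\to S_2T_0\to T_1.
$$
Its first, third, and fifth passages are covered by \eqref{m1} and \eqref{m2}.
The other two take place in the cells $S_jB\subset G_1$, and each fails with
probability at most $\pi_0(h-1)$. By \eqref{chain},
\begin{equation}\label{rec1}
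\pi_1(h)\leq3\eta+2\pi_0(h-1).
\end{equation}

Next, assume that $\pi:=\pi_1(h-1)\leq1/2$, and write $F(Z)=\sfp(Z,T_0,G_0)$. By
\eqref{m3}, $F(S_jT_1)\leq\eta$, so that $F(S_2A)\leq\pi+\eta$. By \eqref{m4},
$$
F(S_1\partial B)\leq\eta+F(S_1A)+F(S_2A)\leq2\eta+\pi+F(S_1A).
$$
A path started in $S_1\bar A$ reaches $S_1\bar T_1\cup S_1\partial B$ almost
surely and does not leave $G_0$ before that. It reaches $S_1\partial B$ first with
probability at most $\pi$. Therefore,
$$
F(S_1A)\leq\eta+\pi F(S_1\partial B)\leq2\eta+\pi^2+\tfrac12F(S_1A).
$$
Thus $F(S_1A)\leq4\eta+2\pi^2$, and \eqref{m1} yields
\begin{equation}\label{rec0}
\pi_0(h)\leq5\eta+2\pi_1(h-1)^2.
\end{equation}

If $\pi_0(h)\leq6\eta$, then \eqref{rec1} gives $\pi_1(h+1)\leq15\eta$, and
\eqref{rec0} gives $\pi_0(h+2)\leq5\eta+450\eta^2\leq6\eta$. By induction,
$\pi_0(h)\leq6\eta$ for even $h$ and $\pi_1(h)\leq15\eta=0.03$ for odd $h$. \qed

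To pass to the limit we need closed sets of paths. For a word $\alpha$ and
$i\in\{0,1\}$, let $\mathcal F_i(\alpha)$ consist of those
$x_\cdot\in C([0,\infty),\bR^d)$ for which there is no $t$ such that
$$
x_t\notin S_\alpha\bar G_i\quad\text{and}\quad
x_s\notin S_\alpha\bar T_i\quad\text{for all }s\leq t.
$$
This set is closed, and it contains every path that visits $S_\alpha T_i$ before
leaving $S_\alpha G_i$. Moreover,
\begin{equation}\label{trapped}
\mathcal F_0(\alpha)\cap\mathcal F_1(\alpha)\subset
\{x_\cdot:x_t\in S_\alpha\bar B\text{ for all }t\geq0\}.
\end{equation}
Indeed, suppose that a path hits $S_\alpha(\bar T_0\cup\bar T_1)$, and does so
first at a point of $S_\alpha\bar T_i$. Then by \eqref{sets} it does not belong to
$\mathcal F_{1-i}(\alpha)$. Hence a path in the intersection hits neither set, and
so it stays in $S_\alpha\bar G_1$.

Here is our main result.

\begin{theorem}\label{main}
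For any $d\geq3$ and $\gamma\in(0,1)$ there exist a $\delta>0$, a compact set $K$,
and a Borel function $\hat\sigma:\bR^d\to\bS_\delta$ such that

(i) $K$ lies in a straight segment and has Hausdorff dimension less than $\gamma$;

(ii) $\hat\sigma=\sfI$ outside a ball, and $\hat\sigma$ is infinitely
differentiable outside $K$ and satisfies \eqref{derivatives};

(iii) $\hat\sigma-\sfI\in W^1_{d-\gamma}(\bR^d)$, and \eqref{morrey} holds with
$p=d-\gamma$;

(iv) for every $x\in\bR^d$ the equation
$$
x_t=x+\int_0^t\hat\sigma(x_s)\,dw_s
$$
has two weak solutions with different distributions.
\end{theorem}

Proof. Assertions (i)--(iii) are contained in Lemma \ref{regularity}. To prove
(iv), take $\sigma=\hat\sigma$ and $b=0$, so that $\sigma_k=\hat\sigma_k$ and
$b_k=0$. Let $\alpha$ be the one-letter word $1$, and let $P_k$ be the distribution
of the $k$th process started at $x$. For $i=0,1$, let $P^i$ be a limit point of
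$P_k$ along the $k$ with $k-1\equiv i\pmod2$. By Corollary \ref{limit} these limit
points exist and are distributions of weak solutions.

Take a continuous $\phi\geq0$, not identically zero, with support in $S_\alpha A$.
By Lemma \ref{parity} and the Markov property at time $1$,
$$
E_k\phi(x_1)I_{\mathcal F_i(\alpha)}(x_{1+\cdot})\geq0.97\,E_k\phi(x_1),
\qquad k-1\equiv i\pmod2.
$$
The functional on the left is bounded and upper semicontinuous. So the same
inequality holds for $P^i$.

Suppose that $P^0=P^1$. Adding the two inequalities, we get
$$
E\phi(x_1)I_{\mathcal F_0(\alpha)\cap\mathcal F_1(\alpha)}(x_{1+\cdot})
\geq0.94\,E\phi(x_1).
$$
The left-hand side is zero by \eqref{trapped}, since a uniformly nondegenerate
continuous martingale leaves every ball. The right-hand side is positive by the
support theorem \cite[Theorem I.8.5]{Ba}, according to which a driftless It\^o
process with $\bS_\delta$-valued diffusion is in any given ball at time $1$ with
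positive probability. This contradiction shows that $P^0\ne P^1$. \qed

\begin{theorem}\label{stable}
Take $\delta$ and $\hat\sigma$ constructed above and $p,q$ satisfying \eqref{pq}.
Then there are $\kappa>0$ and $x\in\bR^d$ with the following property. For any
Borel symmetric $\sigma(t,x)$ and any Borel $b(t,x)$ satisfying \eqref{small},
equation \eqref{sde} has two weak solutions with different distributions. Both of
them satisfy \eqref{aleksandrov}.
\end{theorem}

Proof. Take $\kappa$ from Lemma \ref{parity}. Let $N$ be the constant in
\eqref{aleksandrov} for $T=1$. Choose a nonempty word $\alpha$ so long that
$N|S_\alpha B|^{1/p}<1/2$, and put $x=S_\alpha0$.

Let $P^i$ be a limit point of the distributions of the approximating processes
along the $k$ with $k-|\alpha|\equiv i\pmod 2$. By Corollary \ref{limit}, $P^i$ is
the distribution of a weak solution satisfying \eqref{aleksandrov}. Since
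$\mathcal F_i(\alpha)$ is closed, Lemma \ref{parity} gives
$P^i(\mathcal F_i(\alpha))\geq0.97$. If $P^0=P^1$, then \eqref{trapped} and
\eqref{aleksandrov} imply that
$$
0.94\leq E\int_0^1I_{S_\alpha\bar B}(x_t)\,dt\leq N|S_\alpha B|^{1/p}<1/2,
$$
which is impossible. \qed

\begin{remark}
The example also gives nonuniqueness of the so-called good solutions of the
Dirichlet problem, that is, of limits of solutions with smooth coefficients. Take
a bounded smooth open set $Q\supset S_1\bar G_1$ whose closure misses
$S_1\bar T_0$. Let $u_k$ solve
$$
(\hat\sigma_k^2)^{ij}D_{ij}u_k=0\quad\text{in }Q\setminus S_1\bar T_1,
$$
with $u_k=1$ on $S_1\partial T_1$ and $u_k=0$ on $\partial Q$. The coefficients
are smooth and uniformly elliptic, and they converge everywhere. Nevertheless, by
Lemma \ref{parity}, $u_k(z_3)\geq0.97$ for even $k$ and $u_k(z_3)\leq0.03$ for odd
$k$.
\end{remark}

\begin{remark}
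Theorem \ref{main} is sharp in several respects. It is false for $d=2$, where (W)
fails. By \cite{Sa94} the dimension of $K$ cannot be zero, and $\delta$ must tend
to zero together with $\gamma$. We do not find the exact relation between $\delta$
and the critical dimension.

The exponent $d-\gamma$ cannot be raised to $d$, because functions in $W^1_d$ have
vanishing mean oscillation. For the same reason, through Poincar\'e's inequality,
the supremum in \eqref{morrey} cannot be small in terms of $d$ and $\delta$: weak
uniqueness would then follow from \cite[Theorem 3.8]{Kr23}.

Recent results on strong solvability with discontinuous diffusion control
$D\sigma$ by Morrey or form bounds, see \cite{BK}, \cite{Kr26}, \cite{LZ}. Theorem
\ref{main} shows that a Morrey bound of arbitrary size on $D\sigma$ does not give
even weak uniqueness, for any exponent less than $d$.
\end{remark}

\section{A result from \protect\cite{Kr23}}\label{sec cited}

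Nothing in this section depends on the construction above. For
$p,q\in[1,\infty)$ define $\|f\|_{L_{p,q}}$ by
$$
\|f\|_{L_{p,q}}^q=\int_\bR\Big(\int_{\bR^d}|f|^p\,dx\Big)^{q/p}dt
\quad\text{if }p\geq q,
$$
$$
\|f\|_{L_{p,q}}^p=\int_{\bR^d}\Big(\int_\bR|f|^q\,dt\Big)^{p/q}dx
\quad\text{if }p\leq q.
$$
Set
$$
\frb_\rho=\sup_{r\leq\rho}\ \sup_C\
r\,\frac{\|bI_C\|_{L_{p,q}}}{\|I_C\|_{L_{p,q}}},
$$
where $C$ runs over the cylinders $[t,t+r^2)\times B_r(x)$. The following statement
is contained in Theorem 2.1 of \cite{Kr23} and the proof of Theorem 2.3 there. For
$b=0$ and $p=q=d+1$, which is all that Theorem \ref{main} needs, it reduces to the
classical Aleksandrov--Krylov estimate and the Burkholder--Davis--Gundy inequality.

\begin{theorem}\label{cited}
There are $d_0=d_0(d,\delta)\in(d/2,d)$ and $\hat b=\hat b(d,\delta)>0$ with the
following property. Let $d_0/p+1/q\leq1$. Let $\sigma$ be smooth and
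$\bS_\delta$-valued, and let $b$ be smooth and bounded with $\frb_1\leq\hat b$.
Then, for any Borel $f\geq0$, any $T<\infty$, and $0\leq s<t$, the solution of
\eqref{sde} satisfies
\begin{gather}
E\int_0^Tf(r,x_r)\,dr\leq N(d,\delta,T)\|f\|_{L_{p,q}},\label{aleksandrov}\\
E|x_t-x_s|^4\leq N(d,\delta)\big(|t-s|^2+|t-s|^4\big).\label{moments}
\end{gather}
\end{theorem}

We use it through the following standard consequence, obtained as in \cite{Kr23}.

\begin{corollary}\label{limit}
Let $\sigma_k,b_k$ satisfy the assumptions of Theorem \ref{cited}. Suppose that they
converge in $L_{p,q}$ on bounded sets to Borel $\sigma,b$, where $\sigma$ is
$\bS_\delta$-valued. Then the distributions of the corresponding solutions starting
at a fixed point are tight. Each of their limit points is the distribution of a weak
solution of \eqref{sde} satisfying \eqref{aleksandrov}.
\end{corollary}

Proof. Tightness follows from \eqref{moments}. Estimate \eqref{aleksandrov} passes to
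the limit for continuous $f$ with compact support, and then extends to all Borel
$f\geq0$. In particular, $\int_0^T|b(t,x_t)|\,dt<\infty$ almost surely for the limit.

Let $L_k$ and $L$ be the generators, and let $u\in C_0^\infty(\bR^d)$. For the $k$th
process, $u(x_t)-\int_0^tL_ku(s,x_s)\,ds$ is a martingale. Replace $L_k$ with $L_m$
for a fixed $m$. By \eqref{aleksandrov}, the resulting error on $[0,T]$ is at most
$N\|I_{[0,T]}(L_k-L_m)u\|_{L_{p,q}}$ in the mean. Since $L_mu$ is bounded and
continuous, we may let $k\to\infty$ along the convergent subsequence. After that we
let $m\to\infty$, using \eqref{aleksandrov} for the limit.

We find that $u(x_t)-\int_0^tLu(s,x_s)\,ds$ is a martingale for the limit
distribution. So this distribution solves the martingale problem for $L$, which is
equivalent to being the distribution of a weak solution of \eqref{sde}. \qed

\begin{thebibliography}{99}

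\bibitem{Ba} R.F. Bass, \emph{Diffusions and elliptic operators}, Springer, New York,
1998.

\bibitem{BP} R.F. Bass and E. Pardoux, \emph{Uniqueness for diffusions with piecewise
constant coefficients}, Probab. Theory Related Fields 76 (1987), 557--572.

\bibitem{BK} S.E. Boutiah and D. Kinzebulatov, \emph{Strong solutions of SDEs with
critical discontinuities in diffusion coefficients}, arXiv:2608.28528.

\bibitem{CS} M. Camar-Eddine and P. Seppecher, \emph{Closure of the set of diffusion
functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. 12
(2002), 1153--1176.

\bibitem{CEF} M.C. Cerutti, L. Escauriaza, and E.B. Fabes, \emph{Uniqueness for some
diffusions with discontinuous coefficients}, Ann. Probab. 19 (1991), 525--537.

\bibitem{CFM} M.C. Cerutti, E.B. Fabes, and P. Manselli, \emph{Uniqueness for elliptic
equations with time-independent coefficients}, in: Progress in elliptic and parabolic
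partial differential equations, Pitman Res. Notes Math. Ser. 350, Longman, 1996.

\bibitem{GS} D. Gilbarg and J. Serrin, \emph{On isolated singularities of solutions of
second order elliptic differential equations}, J. Analyse Math. 4 (1955/56), 309--340.

\bibitem{Kr92} N.V. Krylov, \emph{On one-point weak uniqueness for elliptic equations},
Comm. Partial Differential Equations 17 (1992), 1759--1784.

\bibitem{Kr04} N.V. Krylov, \emph{On weak uniqueness for some diffusions with
discontinuous coefficients}, Stochastic Process. Appl. 113 (2004), 37--64.

\bibitem{Kr21} N.V. Krylov, \emph{On strong solutions of It\^o's equations with
$\sigma\in W^1_d$ and $b\in L_d$}, Ann. Probab. 49 (2021), 3142--3167.

\bibitem{Kr23} N.V. Krylov, \emph{Once again on weak solutions of time inhomogeneous
It\^o's equations with VMO diffusion and Morrey drift}, arXiv preprint, April 2023.

\bibitem{Kr26} N.V. Krylov, \emph{Stochastic It\^o equations and parabolic second-order
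equations with singular drift}, arXiv:2605.03236.

\bibitem{LZ} D. Luo and G. Zhao, \emph{Strong solvability and its failure for critical
SDEs}, arXiv:2610.41128.

\bibitem{Na} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the
Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl.
Sci. (4) 24 (1997), 537--549.

\bibitem{vN} J. von Neumann, \emph{Probabilistic logics and the synthesis of reliable
organisms from unreliable components}, in: Automata studies, Princeton Univ. Press,
1956, 43--98.

\bibitem{Sa94} M.V. Safonov, \emph{On a weak uniqueness for some elliptic equations},
Comm. Partial Differential Equations 19 (1994), 943--957.

\bibitem{Sa99} M.V. Safonov, \emph{Nonuniqueness for second-order elliptic equations with
measurable coefficients}, SIAM J. Math. Anal. 30 (1999), 879--895.

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, \emph{Multidimensional diffusion
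processes}, Springer, Berlin, 1979.

\end{thebibliography}

\end{document}
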